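# Collusion and Treewidth: Fair Leader Election in Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The processors of a network wish to elect a uniformly random leader. Each processor prefers any leader to a failed election, but a coalition may deviate from the protocol in order to favor particular candidates. No cryptographic assumptions are available. The largest coalition that can be tolerated is known for complete networks. For general topologies, prior work provides an impossibility bound and no matching protocol.

We determine this number for every connected graph, for coalitions whose members communicate freely with one another. In a synchronous network it is exactly the *treewidth* of the graph. In an asynchronous network it is exactly one less than the *strict bramble number*. Up to these thresholds our protocols have zero bias. With one more member, some coalition can bias any leader election and essentially dictate any coin toss. Polynomial communication suffices up to half the treewidth. For weaker coalitions that communicate only through the network, we improve on the coalition size in the impossibility theorem of Yifrach and Mansour, and obtain exact thresholds for networks such as grids.

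## 1 Introduction

Many distributed systems begin by choosing a leader, and the choice often matters to the participants. A participant may want to be the leader, or may want an ally to be. All participants, however, need the election to succeed. This gives an honest processor some leverage: if it detects cheating it can abort, and then nobody wins. The designer's task is to ensure that no coalition can raise the probability with which any candidate is successfully elected.

Abraham, Dolev and Halpern (2019) formulated this problem and solved it for complete networks. With $n$ processors, one can tolerate $n-1$ colluders if the network is synchronous, and fewer than $n/2$ if it is asynchronous. Yifrach and Mansour (2018) took up the question of how small a coalition can defeat every protocol on other topologies. They showed that $k$ colluders suffice in an asynchronous network that can be partitioned into connected pieces of size at most $k$, arranged in a tree. This left open which property of a network governs its resilience, and how to design protocols that exploit it.

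**Motivating example.** Consider an $r\times r$ grid. Two colluders can cut off a corner and tell it anything they like, so reliable communication is already impossible against two faults. Yet deceiving the corner is useless unless the rest of the grid elects the same leader. Any $r-1$ colluders leave some row and some column untouched, and we will see that the processors on this cross can protect the election by themselves. The grid tolerates exactly $r-1$ colluders when it is asynchronous, and exactly $r$ when it is synchronous.

**Our model.** The network is a known undirected graph with private links, and computation is unbounded. As is customary in secure computation, a coalition acts as a single adversary whose members share everything they see. The papers above restrict colluders to communicating over the network. We call these *in-network* coalitions and treat them separately. Our protocols are secure against both kinds.

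**Results and techniques.** We find the exact threshold for every graph $G$. It is $\mathrm{tw}(G)$ in the synchronous model and $\mathrm{sbn}(G)-1$ in the asynchronous model, where $\mathrm{tw}$ is treewidth and $\mathrm{sbn}$ is the strict bramble number. Each parameter has a min-max characterization. We turn one side of it into a protocol and the other into an attack.

The protocols come from *brambles*, which are families of connected sets that pairwise touch. A small coalition misses some member of the bramble. We arrange that this honest set hides a random contribution to the outcome, and also holds enough information to fix everybody else's contribution. Nobody needs to know which set is honest. In an asynchronous network the sets must intersect. In a synchronous network an edge between them suffices, because values can cross it simultaneously.

The attacks come from tree decompositions. A coalition that occupies a bag splits the network into parts, and it can present each part with a different execution. The difficulty is that all parts must name the same leader. We prove a product inequality for the two sides of each edge of the decomposition tree. A tree has fewer edges than nodes, and multiplying the inequalities shows that some bag profits.

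## 2 Related Work

Besides complete networks, Abraham, Dolev and Halpern (2019) studied rings, and showed that no asynchronous network tolerates $\lceil n/2\rceil$ colluders. Afek et al. (2014) developed general building blocks for rational processors. Afek, Rafaeli and Sulamy (2018) studied how much such processors must know about the size of a general network. The closest work is Yifrach and Mansour (2018). In addition to the impossibility theorem above, they gave a protocol for the asynchronous unidirectional ring that tolerates in-network coalitions of size $\Theta(\sqrt n)$ with negligible bias. We are not aware of an earlier connection between this problem and treewidth.

Byzantine agreement requires vertex connectivity that grows with the number of faults (Dolev, 1982). Almost-everywhere protocols avoid this requirement on suitable sparse graphs by giving up on some honest processors (Dwork et al., 1988; Garay and Ostrovsky, 2008). We also protect only part of the network, which is enough because an election must be unanimous.

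Our protocol uses several standard components: threshold secret sharing (Shamir, 1979), additive sharing within sets (Ito, Saito and Nishizeki, 1987), cancelling pads on edges (Chaum, 1988), and a synchronizer (Awerbuch, 1985). Requiring honest sets to intersect pairwise is analogous to the $Q^2$ condition of Hirt and Maurer (2000).

For two parties who speak in turn, our product inequalities are known. The upper bound is the classical case of Kitaev's bound (see Ambainis et al., 2004), and for the lower bound see Hänggi and Wullschleger (2011). Goldreich, Goldwasser and Linial (1998) proved related bounds on collective sampling. We extend the inequalities to non-adjacent sets that move simultaneously, and combine them along a tree.

Brambles are due to Seymour and Thomas (1993). Strict brambles were introduced by Kozawa, Otachi and Yamazaki (2014), and their min-max theorem is due to Lardas et al. (2022).

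## 3 Fair election in a network: our model and results

The network is a connected undirected graph $G=(V,E)$ with $n\ge2$ vertices, known to all. Each processor has an independent private random tape and exchanges finite strings with its neighbors. There are $q\ge 2$ possible *outcomes*. Leader election is the case $q=n$, and coin tossing is the case $q=2$. A processor may irrevocably output an outcome, or abort. The *result* is $j$ if all processors output $j$. Otherwise the execution *fails*.

**Timing.** A *synchronous* execution proceeds in rounds. All messages of a round, including those of colluders, are chosen simultaneously on the basis of earlier rounds.

In an *asynchronous* execution, a schedule determines when processors are activated and when messages are delivered. Every processor is activated infinitely often, and every message is eventually delivered. In the *round-robin* schedule, processors take turns in a fixed cyclic order and each message is delivered before the next turn.

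**Coalitions.** A coalition $C\subseteq V$ is controlled by one strategy, which sees all messages delivered to its members. In the asynchronous model it also chooses the schedule, possibly adaptively. It may observe the timing and lengths of messages between honest processors, but not their contents.

**Definition 3.1.** A protocol is *fair* if its result is uniform over the $q$ outcomes whenever everybody follows it. It is *$k$-resilient* if it is fair and, for every coalition of at most $k$ processors, every strategy of that coalition and every outcome $j$,
$$\Pr[\text{the result is } j]\le 1/q .$$

Equivalently, no such coalition can increase the expected utility of any member, for any nonnegative utilities that assign zero to failure (see Yifrach and Mansour, 2018, Lemma 2.4).

**Graph parameters.** For $K\subseteq V$, let $N(K)$ be the set of vertices outside $K$ with a neighbor in $K$, and let $N[K]=K\cup N(K)$. A set is *connected* if it is nonempty and induces a connected subgraph. Two sets *touch* if they intersect or are joined by an edge.

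A *bramble* is a family of connected sets that pairwise touch. It is *strict* if they pairwise intersect. A *cover* is a vertex set that meets every member, and the *order* of a bramble is the size of its smallest cover. The strict bramble number $\mathrm{sbn}(G)$ is the largest order of a strict bramble.

Consider a tree $T$ with a *bag* $V_t\subseteq V$ at each node $t$, such that the nodes whose bags contain any given vertex form a nonempty subtree. This is a *tree decomposition* if the endpoints of every edge of $G$ share a bag. It is a *lenient tree decomposition* if the endpoints of every edge lie in bags at equal or adjacent nodes. The treewidth $\mathrm{tw}(G)$ is the least $k$ for which there is a tree decomposition with bags of size at most $k+1$.

**Fact 3.2.**

(a) (Seymour and Thomas, 1993.) The largest order of a bramble in $G$ is $\mathrm{tw}(G)+1$.

(b) (Lardas et al., 2022.) The least $k$ for which $G$ has a lenient tree decomposition with bags of size at most $k$ is $\mathrm{sbn}(G)$.

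### 3.1 Statement of the main results

All statements hold for every $q\ge2$.

**Theorem 3.3.** *A synchronous network $G$ has a $k$-resilient protocol if and only if $k\le \mathrm{tw}(G)$.*

**Theorem 3.4.** *An asynchronous network $G$ has a $k$-resilient protocol if and only if $k\le \mathrm{sbn}(G)-1$.*

In both cases the protocol has $3n$ rounds and communicates $n^{k+O(1)}\log q$ bits.

**Above the threshold.** The impossibility results are quantitative, and they apply even to protocols that sometimes fail.

**Theorem 3.5.** *Let $b=\mathrm{tw}(G)+1$ in the synchronous model, and let $b=\mathrm{sbn}(G)$ in the asynchronous model with the round-robin schedule. Fix any protocol and any $\eta>0$.*

*(a) If an honest execution has result $j$ with probability $p$, then some coalition of size at most $b$ can obtain result $j$ with probability at least $p^{1-1/n}-\eta$.*

*(b) If $q=2$ and an honest execution fails with probability $\delta$, then some coalition of size at most $b$ can obtain some fixed bit with probability at least $1-n\sqrt\delta-\eta$.*

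Thus the thresholds do not change if one allows additive bias up to $(\ln n)/n^2$ in leader election, or any bias below $1/2$ in coin tossing.

**Efficient protocols.** Polynomial cost is possible if one gives up about a factor of two at most.

**Theorem 3.6.** *If $k\le \mathrm{tw}(G)/2$, then in both timing models there is a $k$-resilient protocol whose description, communication and local computation are polynomial in $n$ and $\log q$.*

**In-network coalitions.** The members of an in-network coalition run separate programs and communicate only over the links of $G$, under a schedule fixed in advance. Let $c(G)$ be the least $k$ for which $G$ has a lenient tree decomposition in which every bag is contained in a connected set of at most $k$ vertices.

**Theorem 3.7.** *Against in-network coalitions, an asynchronous network $G$ has a $k$-resilient protocol if $k<\mathrm{sbn}(G)$, and has none if $k\ge c(G)$. Moreover, Theorem 3.5 holds for in-network coalitions with $b=c(G)$, where the attack uses a schedule fixed in advance.*

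### 3.2 Discussion of the thresholds

Theorems 3.3 and 3.4 give the following values for the largest tolerable coalition. The row for complete graphs recovers the results of Abraham, Dolev and Halpern.

| Network | Synchronous | Asynchronous |
|---|---|---|
| tree | $1$ | $0$ |
| cycle | $2$ | $1$ |
| $r\times r$ grid | $r$ | $r-1$ |
| bounded-degree expander | $\Theta(n)$ | $\Theta(n)$ |
| complete graph | $n-1$ | $\lceil n/2\rceil-1$ |

The row for cycles shows that the much larger resilience of known ring protocols depends on the colluders having no outside channel.

Let us compare Theorem 3.7 with the impossibility theorem of Yifrach and Mansour. A partition into connected pieces arranged in a tree is a lenient tree decomposition, so $c(G)$ never exceeds their coalition size. The bias that we guarantee for leader election is, however, smaller than the $1/n$ in their statement.

The improvement in coalition size can be large. Consider the *fan*, which consists of a path $v_1,\dots,v_{n-1}$ and a hub adjacent to all of it. The bags $\{\text{hub},v_i\}$ show that $c(G)\le2$. The three edges of a triangle form a strict bramble of order two, so the in-network threshold is exactly $1$. By contrast, take any tree-shaped partition with pieces of size at most $k$. Deleting the hub's piece leaves at most $k$ subpaths. Each lies within a single piece, since otherwise three pieces would be pairwise adjacent. Hence $k+k^2\ge n$.

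The two bounds of Theorem 3.7 also meet on the $r\times r$ grid. The crosses (unions of a row and a column) form a strict bramble of order $r$, and the columns form a lenient decomposition with connected bags. In general, joining the vertices of a bag by shortest paths gives $c(G)\le 1+(\mathrm{sbn}(G)-1)\,\mathrm{diam}(G)$.

## 4 Warm-up and tools

Here is an informal protocol for the asynchronous $r\times r$ grid. Each cross draws a random number modulo $n$ and circulates it among its own members. Afterwards all numbers are published and checked, and their sum names the leader.

A coalition of size $r-1$ misses some cross $K$, so it does not learn the number of $K$ before publication. Every other cross intersects $K$, so every other number has by then been deposited with an honest member of $K$. Therefore $K$ either outputs a uniformly distributed sum or aborts.

The argument uses two properties of $K$: it can hide a contribution, and it can pin down all other contributions. We formalize these next, and then record what the attacks need from a decomposition.

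### 4.1 Masking and binding sets

A *code* consists of finite abelian groups $S_v$ for $v\in V$, a subgroup $L$ of $S=\bigoplus_v S_v$, and a homomorphism $\varphi:S\to Z$. Here $Z$ is an abelian group of order $q$, whose elements we identify with the outcomes. We regard each $S_v$ as a subgroup of $S$, and write $\sigma:S\to S/L$ for the quotient map.

**Definition 4.1.** A set $K\subseteq V$ is *masking* if $\varphi$ maps $\{x\in L: x \text{ vanishes outside } K\}$ onto $Z$. It is *binding* if $\varphi(x)=0$ for every $x\in L$ that vanishes on $K$.

**Lemma 4.2.** *Let $Q_1,\dots,Q_m$ be nonempty subsets of $V$, and let $1\le d\le m$. There is a code with $\log_2|S|\le nm(1+\log_2 m)\log_2 q$ in which:*

- *every set that contains at least $d$ of the $Q_i$ is binding;*
- *every set that is disjoint from at most $d-1$ of the $Q_i$ is masking.*

*Proof.* Suppose first that $q$ is prime. Take a field $F$ of characteristic $q$ with $m<|F|\le qm$, distinct nonzero points $\gamma_1,\dots,\gamma_m\in F$, and a nonzero $\mathbb F_q$-linear map $\lambda:F\to\mathbb F_q$. The group $S_v$ has one coordinate $x_{i,v}\in F$ for each $i$ with $v\in Q_i$.

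Put $s_i(x)=\sum_{v\in Q_i}x_{i,v}$. Let $f_x$ be the polynomial of degree less than $d$ with $f_x(\gamma_i)=s_i(x)$ for $i\le d$. Define
$$L=\{x: f_x(\gamma_i)=s_i(x)\text{ for all } i\le m\},\qquad \varphi(x)=\lambda(f_x(0)).$$

If $x\in L$ vanishes on $d$ of the $Q_i$, then $f_x$ has $d$ roots, so $\varphi(x)=0$. This proves the first claim.

Now let $K$ be disjoint from at most $d-1$ of the $Q_i$. There is a polynomial $f$ of degree less than $d$ that vanishes at the corresponding points $\gamma_i$ and has any prescribed value at $0$. For each remaining $i$, put $f(\gamma_i)$ in one coordinate $x_{i,v}$ with $v\in K\cap Q_i$. Set all other coordinates to zero. Then $x\in L$, $x$ vanishes outside $K$, and $f_x=f$. This proves the second claim.

For general $q$, take the direct product of these codes over the prime factors of $q$, counted with multiplicity. There are at most $\log_2 q$ factors, which gives the size bound. ∎

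### 4.2 The sides of a decomposition

Fix a lenient tree decomposition. For adjacent nodes $t,s$, the *side* $U_{t,s}$ consists of the vertices that occur only in bags of the component of $T-t$ containing $s$.

**Lemma 4.3.**

*(a) For each $t$, the sides $U_{t,s}$ partition $V\setminus V_t$, and $N(U_{t,s})\subseteq V_t$.*

*(b) For each edge $ts$ of $T$, the sides $U_{t,s}$ and $U_{s,t}$ are disjoint. In a tree decomposition, no edge of $G$ joins them.*

*(c) A decomposition of either kind can be reduced to one of the same kind with at most $n$ nodes, using only its original bags.*

*Proof.* Let $T_v$ be the subtree of nodes whose bags contain $v$.

(a) If $v\notin V_t$, then $T_v$ lies in exactly one component of $T-t$. Nodes in different components are neither equal nor adjacent, so no edge joins different sides of $t$.

(b) If $u\in U_{t,s}$ and $v\in U_{s,t}$, then $T_u$ and $T_v$ lie on opposite sides of the edge $ts$. Hence $u\neq v$, and $u,v$ share no bag.

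(c) While some bag is contained in an adjacent bag, contract the edge between them and keep the larger bag. This preserves both definitions. Now root the tree. The root bag is nonempty, and every other bag contains a vertex absent from its parent. So every node is the top node of some $T_v$, and there are at most $n$ nodes. ∎

## 5 Resilient protocols from brambles

One protocol, instantiated with different codes, gives all our positive results.

### 5.1 The protocol

In every round, each processor sends each neighbor a message of predetermined length. A malformed message is replaced by a default value, and so is a missing message in the synchronous model. In the asynchronous model, messages carry round numbers, duplicates are ignored, and a processor starts a round only after receiving the previous round's message from every neighbor.

The subroutine $\mathsf{Relay}$ takes one value from each processor and forwards these values along a fixed spanning tree for $n-1$ rounds. Each processor ends with a list of $n$ values. Its own entry is correct, but colluders may have altered the others.

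> **Algorithm 1.** The protocol for processor $u$, given a code.
>
> 1. *(Round $1$.)* Draw $x_u\in S_u$ uniformly. For each neighbor $w$, draw an independent uniform pad $\rho_{uw}\in S/L$ and send it to $w$.
> 2. *(Rounds $2,\dots,n$.)* Run $\mathsf{Relay}$ on $y_u=\sigma(x_u)+\sum_{w\in N(u)}(\rho_{uw}-\rho_{wu})$. Let $Y^u$ be the sum of the resulting list.
> 3. *(Rounds $n+1,\dots,2n-1$.)* Send empty messages.
> 4. *(Round $2n$.)* Send $x_u$ to every neighbor.
> 5. *(Rounds $2n+1,\dots,3n-1$.)* Run $\mathsf{Relay}$ on $x_u$. Let $X^u\in S$ be the resulting list.
> 6. *(Round $3n$.)* Send $X^u$ to every neighbor. Then output $\varphi(X^u)$ if the following checks pass, and abort otherwise:
>    - (i) the list received from each neighbor equals $X^u$;
>    - (ii) for each neighbor $w$, the entry $X^u_w$ equals the value received from $w$ in step 4;
>    - (iii) $\sigma(X^u)=Y^u$.

If everybody is honest, the pads cancel and all checks pass. The result is then $\varphi(x)$ for a uniform $x\in S$. So the protocol is fair whenever some set is masking.

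### 5.2 One honest set suffices

**Lemma 5.1.** *Let $K$ be a connected masking set whose members follow Algorithm 1. Suppose that either*

*(a) $K$ is binding, or*

*(b) the network is synchronous and $N[K]$ is binding.*

*Then, for any behavior of the other processors and any outcome $j$, the probability that all members of $K$ output $j$ is at most $1/q$.*

*Proof.* Give control of $V\setminus K$ and of the schedule to one adversary. By averaging, we may assume that it is deterministic. Put $x_K=\sum_{u\in K}x_u$ and
$$z_u=\sigma(x_u)+\sum_{w\in N(u)\cap K}(\rho_{uw}-\rho_{wu}),\qquad u\in K.$$
Let $D$ consist of the vector $(z_u)_{u\in K}$ and all pads sent from $K$ to $V\setminus K$.

*Step 1: $\varphi(x_K)$ is uniform and independent of $D$.* Consider the homomorphism that takes the pads inside $K$ to the vector $(z_u-\sigma(x_u))_{u\in K}$. Since $K$ is connected, its image consists of all vectors with sum zero. Given $x_K$, the vector $(z_u)$ is therefore uniform among vectors with sum $\sigma(x_K)$. The pads leaving $K$ are independent of both. Thus the law of $D$ given $x_K$ depends only on $\sigma(x_K)$.

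Given $\sigma(x_K)$, the vector $x_K$ is uniform on a coset of $\{x\in L:x\text{ vanishes outside }K\}$. Since $K$ is masking, $\varphi(x_K)$ is conditionally uniform. The claim follows.

*Step 2: the adversary commits as a function of $D$.* Call the *prefix* the part of the execution before any member of $K$ sends a round-$2n$ message. For $u\in K$ we have
$$y_u=z_u+\sum_{w\in N(u)\setminus K}(\rho_{uw}-\rho_{wu}).$$
Apart from pads and these values, members of $K$ send only relayed values and empty messages during the prefix. By induction over events, the schedule and all messages of the prefix, except the pads inside $K$, are functions of $D$.

Fix $v\in K$. When a member of $K$ starts round $2n$, every member at distance $\ell$ from it in $G[K]$ has started round $2n-\ell$. Since $\ell\le n-1$, processor $v$ has received all its messages of step 2. So whenever the prefix ends, $Y^v$ is a function of $D$.

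In the synchronous model, the round-$2n$ messages entering $K$ are chosen on the basis of the prefix. They are then functions of $D$ as well.

*Step 3: the output is $\varphi(x_K)$ plus a function of $D$.* Suppose that all members of $K$ output $j$. By check (i) and connectivity, they hold a common list $X$. Each member's own entry is correct, so $X=x_K+e$, where $e$ vanishes on $K$. By check (iii),
$$\sigma(e)=Y^v-\sigma(x_K)=Y^v-\sum_{u\in K}z_u,$$
which is determined by $D$. In case (b), check (ii) shows that $D$ also determines the entries of $e$ on $N(K)$.

Any two vectors $e$ that satisfy these constraints differ by an element of $L$ that vanishes on a binding set. They therefore have the same image under $\varphi$. Call this image $g(D)$, and put $g(D)=0$ if there is no such vector or the prefix never ends.

We have shown that all of $K$ can output $j$ only if $\varphi(x_K)+g(D)=j$. By Step 1, this event has probability $1/q$. ∎

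### 5.3 Putting the pieces together: the positive results

It suffices to find a code for which every coalition of size at most $k$ misses a set $K$ as in Lemma 5.1. Indeed, the result can be $j$ only if all of $K$ outputs $j$.

*Proof of Theorem 3.3, existence.* Let $k\le\mathrm{tw}(G)$. By Fact 3.2(a), there is a bramble of order greater than $k$. For each set of $k$ vertices, keep one member that avoids it. This gives members $B_1,\dots,B_m$ with $m\le\binom nk$.

Apply Lemma 4.2 with $Q_i=N[B_i]$ and $d=1$. A coalition of size at most $k$ misses some $K=B_i$. This set touches every member, so it meets all of $Q_1,\dots,Q_m$ and is masking. Also $N[K]=Q_i$ is binding. Lemma 5.1(b) applies. ∎

*Proof of Theorem 3.4, existence.* Let $k<\mathrm{sbn}(G)$, and select $B_1,\dots,B_m$ in the same way from a strict bramble of order greater than $k$. Apply Lemma 4.2 with $Q_i=B_i$ and $d=1$. Each $B_i$ meets all of these sets and contains one, so it is masking and binding. Lemma 5.1(a) applies. ∎

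In both cases, Lemma 4.2 bounds the communication by $n^{k+O(1)}\log q$ bits.

*Proof of Theorem 3.6.* We use a standard property of minimum covers (see Reed, 1997). Take a bramble of order $\mathrm{tw}(G)+1$ and a minimum cover $W$, so that $|W|\ge2k+1$.

Let $|C|\le k$. Some members of the bramble avoid $C$. Since they pairwise touch, they all lie in one component $K$ of $G-C$. Hence $C\cup(W\cap K)$ is a cover, and the minimality of $W$ gives
$$|W\cap K|\ge|W|-k\ge k+1,\qquad |W\setminus K|\le k.$$

Apply Lemma 4.2 to the singletons of $W$, with $d=k+1$. Then $K$ is masking and binding, and Lemma 5.1(a) applies. Here $m\le n$, and both $\varphi$ and $\sigma$ are computed by polynomial interpolation. The set $W$ and the fields are part of the protocol's description. ∎

## 6 Attacks from tree decompositions

Call a synchronous protocol *sequential* if in each round only one predetermined processor may send messages. Under the round-robin schedule, every asynchronous protocol is sequential. We can therefore treat both timing models together.

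### 6.1 A product inequality

Fix a protocol, a finite horizon $R$, and a set $A$ whose members follow the protocol. The *transcript* of $A$ is the list of messages that have crossed its boundary, in either direction. An *outside strategy* chooses the messages entering $A$ in each round as a function of the transcript of earlier rounds. For a sequential protocol, it must respect the order of turns.

Let $\mathcal E$ be an event determined by the tapes of $A$ and the messages entering $A$ in the first $R$ rounds. Write $\overline P_A(\mathcal E)$ and $\underline P_A(\mathcal E)$ for the supremum and infimum of its probability over all outside strategies.

**Lemma 6.1.** *Let $A,A'$ be disjoint sets, with events $\mathcal E,\mathcal E'$ as above. Suppose that no edge joins $A$ to $A'$, or that the protocol is sequential. Then in an honest execution,*
$$\underline P_A(\mathcal E)\,\underline P_{A'}(\mathcal E')\ \le\ \Pr[\mathcal E\cap\mathcal E']\ \le\ \overline P_A(\mathcal E)\,\overline P_{A'}(\mathcal E').$$

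*Proof.* For a transcript $h$, let $\Omega(h)$ be the set of joint tapes on which $A$, when fed the incoming messages of $h$, sends the outgoing messages of $h$. There are countably many transcripts, so we may ignore those for which $\Omega(h)$ has probability zero. Let $P_h$ be the law of the tapes of $A$ conditioned on $\Omega(h)$. Against every outside strategy, this is their conditional law given transcript $h$.

Define $\alpha(h)=P_h(\mathcal E)$ when $h$ has $R$ rounds. For shorter transcripts, define
$$\alpha(h)=\sup_{\mu}\ \mathbb E_{o}\big[\alpha(h,o,\mu)\big].\tag{1}$$
Here $\mu$ ranges over the permitted vectors of incoming messages in the next round, and $o$ is the vector of outgoing messages, distributed according to $P_h$. By backward induction, $\alpha(\emptyset)=\overline P_A(\mathcal E)$. Define $\Omega'$, $P'_{h'}$ and $\alpha'$ in the same way for $A'$.

Now consider an honest execution. It suffices to prove the bound after fixing the tapes of all processors outside $A\cup A'$. Suppose that some tapes of $A$ and $A'$ produce transcripts $h,h'$ in the first $r$ rounds. Then the tapes that do so are exactly those in $\Omega(h)\times\Omega'(h')$. This follows by induction on rounds: the remaining processors receive the same messages, and hence send the same messages.

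Given $(h,h')$, the tapes of $A$ and $A'$ are thus independent, with laws $P_h$ and $P'_{h'}$. In particular, after round $R$,
$$\Pr[\mathcal E\cap\mathcal E'\mid h,h']=\alpha(h)\,\alpha'(h').$$
It remains to show that $\alpha(h)\alpha'(h')$ is a supermartingale.

Suppose that no edge joins $A$ to $A'$. The next incoming vectors $\mu,\mu'$ come from processors outside $A\cup A'$, so they are determined by $(h,h')$. The outgoing vectors $o,o'$ are conditionally independent. By (1), the next value of the product has conditional expectation
$$\mathbb E_o[\alpha(h,o,\mu)]\cdot\mathbb E_{o'}[\alpha'(h',o',\mu')]\le\alpha(h)\,\alpha'(h').$$

Suppose instead that the protocol is sequential. By symmetry, assume that the next speaker is not in $A'$. Then $A'$ sends nothing, and (1) shows that $\alpha'$ cannot increase, whichever messages enter $A'$. Since $A'$ is silent, the messages entering $A$ are determined by $(h,h')$. So $\alpha$ does not increase in conditional expectation. Both factors are nonnegative, and the claim follows.

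This proves the upper bound. For the lower bound, replace the supremum in (1) by an infimum and reverse the inequalities. ∎

**Remark 6.2.** The lemma fails for adjacent sets that move simultaneously. If two neighbors exchange random bits and output their XOR, both output $1$ with probability $1/2$, while the product of the suprema is $1/4$. This is the source of the difference between the two thresholds.

### 6.2 Finding a profitable bag: proof of Theorem 3.5

In the synchronous model, take a tree decomposition with bags of size at most $b$. In the asynchronous model, take a lenient one, using Fact 3.2(b). By Lemma 4.3(c), we may assume that the tree has $M\le n$ nodes. By Lemma 4.3(b), Lemma 6.1 applies to the pair $U_{t,s},U_{s,t}$ for every tree edge $ts$.

By Lemma 4.3(a), the coalition $V_t$ controls all neighbors of each side $U_{t,s}$. It can therefore play a separate outside strategy against each side, while its own members output the desired outcome. The sides then evolve independently.

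*Part (a).* Fix $R$, and let $p_R$ be the probability that all processors output $j$ by round $R$ in an honest execution. Let $a_{t,s}$ be the supremum, over outside strategies, of the probability that all of $U_{t,s}$ outputs $j$ by round $R$. Lemma 6.1 gives $a_{t,s}\,a_{s,t}\ge p_R$. Multiplying over the $M-1$ edges of the tree,
$$\prod_t\ \prod_{s:\,ts\in E(T)}a_{t,s}\ \ge\ p_R^{\,M-1}.$$
Some node $t$ therefore satisfies
$$\prod_{s:\,ts\in E(T)}a_{t,s}\ \ge\ p_R^{\,1-1/M}\ \ge\ p_R^{\,1-1/n}.$$
The coalition $V_t$ obtains result $j$ with probability arbitrarily close to the left-hand side. Since $p_R\to p$, a sufficiently large $R$ gives the claim.

*Part (b).* Let $\delta_R$ be the probability that an honest execution has not reached a unanimous output by round $R$. For a bit $i$, let $f_{t,s}(i)$ be the infimum, over outside strategies, of the probability that some member of $U_{t,s}$ has not output $i$ by round $R$. A unanimous output equals either $i$ or $1-i$, so Lemma 6.1 gives
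$$f_{t,s}(i)\,f_{s,t}(1-i)\le\delta_R.$$

Call the triple $(t,s,i)$ *bad* if $f_{t,s}(i)>\sqrt{\delta_R}$. At most one of $(t,s,i)$ and $(s,t,1-i)$ is bad, so there are at most $2(M-1)$ bad triples. There are $2M$ pairs $(t,i)$. For one of them, no triple $(t,s,i)$ is bad.

By a union bound over its sides, the coalition $V_t$ obtains result $i$ with probability at least $1-n\sqrt{\delta_R}-\eta/2$. Since $\delta_R\to\delta$, a sufficiently large $R$ gives the claim. ∎

### 6.3 Putting the pieces together: Theorems 3.3, 3.4 and 3.7

In a fair protocol every outcome has probability $p=1/q$, and $p^{1-1/n}>p$. By Theorem 3.5(a), no protocol is $b$-resilient. Together with Section 5.3, this proves Theorems 3.3 and 3.4.

*Proof of Theorem 3.7.* Existence follows from Theorem 3.4. For impossibility, run the argument of Section 6.2 on a decomposition witnessing $c(G)$. It yields an attack by a bag $V_t$ contained in a connected set $C$ with $|C|\le c(G)$.

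We implement this attack with the in-network coalition $C$. Choose one member as a controller. Before each turn of the round-robin schedule, insert a fixed block of activations and deliveries inside $C$. During this block, the controller collects the messages received by $V_t$ along a spanning tree of $G[C]$, and distributes instructions for the next turn.

In their regular turns, members of $V_t$ follow these instructions and members of $C\setminus V_t$ run the prescribed protocol. Processors outside $C$ are not activated during the inserted blocks and receive nothing in them. Their views thus have the same joint distribution as in the original attack. ∎

**Remark 6.3.** Suppose that a synchronous coalition may *rush*, meaning that it sees a round's incoming messages before sending its own. Then the threshold is $\mathrm{sbn}(G)-1$. A rushing execution of Algorithm 1 is a special case of an asynchronous one. Conversely, one can split each round of any protocol into $n$ turns, and a rushing coalition can carry out the attack on the resulting sequential protocol.

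## 7 Conclusions and open questions

For coalitions that communicate freely, treewidth and the strict bramble number determine exactly how much collusion a network can tolerate. Three questions remain.

First, we have not characterized resilience against in-network coalitions on all graphs. The bounds of Theorem 3.7 coincide on grids, fans and complete graphs, but are far apart on long cycles.

Second, our protocols use $n^{k+O(1)}$ bits to elect a leader at the exact threshold. We do not know whether polynomial communication is always possible above half the treewidth.

Third, just above the threshold a coalition can dictate a coin toss, while for leader election we guarantee only an inverse-polynomial advantage. The loss comes from the need to make separated parts of the network name the same leader. The optimal bias in this regime is open.
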